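# The Gromov–Wasserstein distance between Euclidean spheres: the sharp range of exponents for the quadratic loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arya, Auddy, Clark, Lim, Mémoli and Packer proved that the equatorial coupling realizes the distance $d_{\mathrm{GW}4,2}$ between Euclidean spheres, and asked whether it is optimal for other exponents. We study the family $d_{\mathrm{GW}2q,q}$, which contains their distance ($q=2$) and the classical $2$-Gromov–Wasserstein distance ($q=1$). We prove that the equatorial coupling is optimal for all but finitely many pairs of dimensions if and only if $q<4+\sqrt{10}$. For $2\le q\le4$ it is optimal for every pair, and for $q=1$ we bound the possible exceptions explicitly. We also prove uniqueness up to isometries and compute the distance.

## 1. Introduction

The Gromov–Wasserstein distance [Mém11] compares two metric measure spaces by finding a coupling that preserves pairwise distances as well as possible. This problem is not convex, and few exact solutions are known. For $1\le p,q<\infty$, Arya et al. [AAC+23] define

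$$
d_{\mathrm{GW}p,q}(X,Y)=\tfrac12\inf_\gamma\operatorname{dis}_{p,q}(\gamma),\qquad
\operatorname{dis}_{p,q}(\gamma)^p=\iint\big|d_X(x,x')^q-d_Y(y,y')^q\big|^{p/q}\,d\gamma\,d\gamma ,
$$

where $\gamma$ ranges over the couplings of the two measures.

Let $\mathbb S^m_E$ be the unit sphere with its Euclidean metric and uniform measure. For $m<n$, the *equatorial map* $\mathbb S^n\to\mathbb S^m$ keeps the first $m+1$ coordinates and normalizes them. It induces the *equatorial coupling* $\gamma_{m,n}$. The main theorem of [AAC+23] states that $\gamma_{m,n}$ is optimal when $(p,q)=(4,2)$. Question 2 of that paper asks about other exponents and about the geodesic metric. Nguyen [Ngu26] recently proved optimality for the geodesic metric and $(p,q)=(2,1)$. For the Euclidean metric and $m\ge1$, we know of no result beyond $(4,2)$.

We treat the line $p=2q$, on which the loss is quadratic. Put $q_*=4+\sqrt{10}\approx7.16$.

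**Theorem 1 (Main Theorem).** *Let $1\le q<\infty$. The coupling $\gamma_{m,n}$ is optimal for $d_{\mathrm{GW}2q,q}(\mathbb S^m_E,\mathbb S^n_E)$ for all but finitely many pairs $0\le m<n$ if and only if $q<q_*$.*

*More precisely, $\gamma_{0,n}$ is always optimal. For $1\le m<n$, the coupling $\gamma_{m,n}$ is optimal, and is the only optimal coupling up to isometries of the two spheres, in each of the following cases:*

*(a) $2\le q\le4$;*

*(b) $1\le q<2$, and either $m\ge25$ or $n\ge1000(2-q)$;*

*(c) $4<q<q_*$ and $n\ge n_0(q)$, where $n_0(q)$ does not depend on $m$.*

*If $q\ge q_*$, then $\gamma_{1,n}$ fails to be optimal for every sufficiently large $n$.*

The value of the distance in cases (a)–(c) is given in Lemma 2.1. In particular, the classical $2$-Gromov–Wasserstein distance between $\mathbb S^m_E$ and $\mathbb S^n_E$ is determined whenever $m\ge25$ or $n\ge1000$. The theorem does not decide the remaining pairs with $m\ge1$, among them $(1,2)$.

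**Ideas behind the proof of Theorem 1 and related work.** Expanding both metrics in spherical harmonics turns the problem into maximizing a sum $\sum a_kb_lM_{kl}$. Here $M_{kl}$ is the squared correlation between harmonics of degree $k$ on $\mathbb S^m$ and of degree $l$ on $\mathbb S^n$. Hilbert space formulations of this kind appear in [HFV26].

For $q=2$ only $M_{11}$ is present. We diagonalize this term by the change of coordinates used in [Vay20, AAC+23], and prove a quantitative form of the theorem of [AAC+23]. We must then show that a competitor loses more in $M_{11}$ than it gains in all other terms.

The main difficulty lies in the terms $M_{k1}$, whose weights do not decay as $n\to\infty$. Nguyen's proof, inspired by [BDM18], averages a rearrangement inequality over hemispheres. This loses nothing, because the equatorial map pulls hemispheres back to hemispheres. However, hemispheres detect only odd harmonics. We average over smaller caps, as in Stolarsky's principle [Sto73]. These pull back to cones, and our main tool is a Gaussian inequality for which cones are extremal (Lemma 2.3).

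**Other related work.** The equatorial map is also the extremizer in the sphere-valued Borell inequality, conjectured in [HNP+23] and proved for a range of correlations in [Hei26]. In that problem the kernel on the target sphere is linear, so the terms with $k\ge2$ do not occur. We do not use those results.

**Organization of the Paper.** Section 2 proves Theorem 1, and Section 3 lists open questions. Appendix A contains deferred proofs, and Appendix B verifies the constants.

### 1.1. Notation and Terminology

We write $s=q/2$, $d=m+1$ and $N=n+1$. Except in Section 2.2.1 we assume $1\le m<n$. The symbol $(a)_k$ is the rising factorial, and $|\cdot|$ is the Euclidean or Frobenius norm.

A coupling is the law of a random pair $(x,y)$. Primes denote an independent copy unless stated otherwise. We write $y=(re,y_B)$ with $r\ge0$ and $e\in\mathbb S^m$, and put

$$u=x-e,\qquad \bar r=\mathbb Er,\qquad M^*=N\bar r^2 .$$

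The point $e$ is uniform and independent of $y_B$, and the equatorial coupling is $x=e$.

Let $\chi_j$ be a chi variable with $j$ degrees of freedom. Multiplying $y$ by a $\chi_N$ independent of $(x,y)$ gives a standard Gaussian vector $g$. Its first $d$ coordinates form $z=Re$, and we put $\bar R=\mathbb ER$. We have $\mathbb E\chi_j\,\mathbb E\chi_{j+1}=j$ and $\mathbb E\chi_{j+1}^{-1}=\mathbb E\chi_{j+1}/j$, and also $\operatorname{Var}\chi_j\le\frac12$ by [Wat59]. Hence

$$
\mathbb E\frac1R=\frac{\bar R}m,\qquad \mathbb E\frac1r=\frac{n\bar r}m,\qquad d-\tfrac12\le\bar R^2\le\frac{d^2}{d+\frac12},\qquad \bar R^2\le M^*. \tag{1.1}
$$

See [DX13] for spherical harmonics. Let $D_k^m$ be the dimension of the space of degree $k$ harmonics on $\mathbb S^m$, and let $Y_k$ be the vector formed by an orthonormal basis of it. Then $\langle Y_k(x),Y_k(x')\rangle=D_k^mP_k^m(\langle x,x'\rangle)$, where $P^m_k(1)=1$. The corresponding vectors on $\mathbb S^n$ are called $Z_l$.

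Under $\mathbb E^j$, the variables $X$ and $X_t$ are the inner products of a uniform point of $\mathbb S^j$ with two fixed unit vectors whose inner product is $t$. For $f_1,f_2\in C^1[-1,1]$,

$$
\frac{\partial}{\partial t}\,\mathbb E^m[f_1(X)f_2(X_t)]=\frac1d\,\mathbb E^{m+2}[f_1'(X)f_2'(X_t)]. \tag{1.2}
$$

For the polynomials $P_k^m$ this follows from $(P^m_k)'=\frac{k(k+m-1)}mP^{m+2}_{k-1}$ and $D^{m+2}_{k-1}=\frac{k(k+m-1)}{md}D^m_k$. The general case follows by approximation.

## 2. The $(2q,q)$-Gromov–Wasserstein Distance Between Spheres

### 2.1. The Equatorial Coupling

Let $I_m(s)=\mathbb E|x-x'|^{2s}=\dfrac{4^s\,\Gamma(m)\Gamma(\frac m2+s)}{\Gamma(\frac m2)\Gamma(m+s)}$. Rodrigues' formula gives the classical expansion

$$
|x-x'|^{q}=I_m(s)\Big(1-\frac s{m+s}K(\langle x,x'\rangle)\Big),\qquad K=\sum_{k\ge1}a_kD_k^mP_k^m,\qquad a_k=\frac{(1-s)_{k-1}}{(m+1+s)_{k-1}},
$$

which converges absolutely. Let $L$ and $b_l$ be the corresponding kernel and coefficients on $\mathbb S^n$. Then $a_1=b_1=1$. We write $\hat a_k,\hat b_l>0$ for the coefficients at $q=1$. Define

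$$
J(\gamma)=\mathbb E\big[K(\langle x,x'\rangle)L(\langle y,y'\rangle)\big]=\sum_{k,l\ge1}a_kb_lM_{kl},\qquad M_{kl}=\big|\mathbb E\,Y_k(x)Z_l(y)^\top\big|^2 .
$$

Expanding the square in the distortion gives

$$
\operatorname{dis}_{2q,q}(\gamma)^{2q}=I_m(2s)+I_n(2s)-2I_m(s)I_n(s)\Big(1+\frac{s^2J(\gamma)}{(m+s)(n+s)}\Big). \tag{2.1}
$$

Thus the optimal couplings are the maximizers of $J$. Put $J^*=J(\gamma_{m,n})$.

**Lemma 2.1.** *For the equatorial coupling, $M_{kl}=0$ unless $l=k+2j$ with $j\ge0$. With $c=\frac{n-m}2$ and $\mathrm B$ the beta function,*

$$
M_{k,k+2j}=\frac{D_k^m\,(\frac k2)_j^2\;\mathrm B(\frac{k+d}2,c+j)^2}{j!\,(k+\frac N2+j-1)_j\;\mathrm B(k+\frac d2+j,c+j)\,\mathrm B(\frac d2,c)} .
$$

*In particular $M_{11}=M^*$.*

The proof is in Appendix A.1. Substituting these values into (2.1) gives the distance in cases (a)–(c). For $q=2$ this recovers the formula of [AAC+23].

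### 2.2. The proof of optimality

#### 2.2.1. Preliminaries

We first settle $m=0$. Here one maximizes $\mathbb E[f(y)f(y')L(\langle y,y'\rangle)]$, where $f=\mathbb P(x=1\mid y)$ has values in $[0,1]$ and mean $\frac12$. Among pairs of such functions, the associated bilinear form is maximized by indicators. For a nondecreasing kernel such as $L$, the inequality of Baernstein and Taylor [BT76] says that $\int_A\int_BL$ is largest, for given measures of $A$ and $B$, at concentric caps. Hence a hemisphere is optimal, and it corresponds to $\gamma_{0,n}$.

#### 2.2.2. A change of coordinates

Fix a coupling $\gamma$. Orthogonal maps of $x$ and of $y$ preserve $J$ and the marginals. By the singular value decomposition we may therefore assume

$$\mathbb E\,xy^\top=\frac{\bar r}d\big(\operatorname{diag}(\sigma_1,\dots,\sigma_d)\ \ 0\big),\qquad\sigma_i\ge0 .$$

Define

$$
w_k=\frac{M_{k1}}{M^*}=\frac{|\mathbb E\,Y_k(x)g^\top|^2}{\bar R^2},\qquad
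\Delta=1-w_1=1-\frac1d\sum\sigma_i^2,\qquad
v=\frac{\mathbb E\,r|u|^2}{\bar r}=\frac{\mathbb E\,R|u|^2}{\bar R}=2-\frac2d\sum\sigma_i .
$$

Since $v=0$ means $\gamma=\gamma_{m,n}$, optimality and uniqueness both follow once we show that $J(\gamma)<J^*$ whenever $v>0$.

Put $U_k=Y_k(x)-Y_k(e)$ and $Q_{kl}=|\mathbb E\,U_kZ_l(y)^\top|^2$. For a real parameter $b$ let

$$L_b(\tau)=L(\tau)-(1-b)N\tau,\qquad \beta_k=\mathbb E\big[L_b(\langle y,y'\rangle)P_k^m(\langle e,e'\rangle)\mid y\big].$$

The Funk–Hecke formula gives $\mathbb E[L_b(\langle y,y'\rangle)Y_k(e')\mid y]=\beta_kY_k(e)$. Moreover $2\langle U_k,Y_k(e)\rangle=-|U_k|^2$. Substituting $Y_k(x)=Y_k(e)+U_k$ in the part of $J$ that comes from $L_b$, we get

$$
J^*-J(\gamma)=(1-b)M^*\Big(\Delta-\sum_{k\ge2}a_kw_k\Big)-\sum_{k\ge1}a_k\Big(bQ_{k1}+\sum_{l\ge2}b_lQ_{kl}\Big)+\sum_{k\ge1}a_k\,\mathbb E\,\beta_k|U_k|^2 . \tag{2.2}
$$

We shall use the following observation.

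**(P)** *A monomial $\tau^j$ in place of $L_b$ gives $\beta_k\ge0$, and gives $\beta_k=0$ if $j<k$.*

Indeed, averaging $\langle y,y'\rangle^j$ over $y'_B$ leaves a polynomial in $\langle e,e'\rangle$ of degree at most $j$ with nonnegative coefficients. Such a kernel is positive semidefinite.

The theorem of [AAC+23] is the inequality $\Delta\ge0$. We need a quantitative version, proved in Appendix A.2.

**Lemma 2.2.** *We have $\Delta\ge\lambda_mv$, and for $m\ge2$ also $\psi_m(v)\le C_m\Delta$, with the following values.*

| $m$ | $\lambda_m$ | $\psi_m(v)$ | $C_m$ |
|---|---|---|---|
| $1$ | $0.41$ | | |
| $2$ | $0.425$ | $\min(v,\ 0.4v+0.14)$ | $3/2$ |
| $3$ | $1/3$ | $\min(v,\ 0.4v+0.15)$ | $9/4$ |
| $\ge4$ | $1/3$ | $v$ | $3$ |

#### 2.2.3. A Gaussian inequality for cones

Put $\kappa(h)=h_+/\sqrt{1-h^2}$. Fix $0<h<1$, and write $\kappa=\kappa(h)$ and $S=\sqrt{1+\kappa^2}-1$. Let

$$\rho=R\sqrt{1-e_1^2},\qquad\tilde\rho=R\sqrt{1-(e_1)_+^2},\qquad f^*=\mathbf 1_{\{e_1>h\}}=\mathbf 1_{\{z_1>\kappa\rho\}},\qquad A=\mathbb Ef^*z_1 .$$

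**Lemma 2.3.** *Let $f$ be a random variable with values in $[0,1]$ and $\mathbb Ef=\mathbb Ef^*$. Put $\alpha=|\mathbb Efg|^2/A^2$ and $B=2\kappa\,\mathbb E[(f-f^*)\tilde\rho]/A$. Then*

$$\alpha\le1+\zeta B+(1-\zeta)^2S\qquad\text{for all }\zeta\in[0,1].$$

*Proof.* For $t>0$ let

$$\phi(t)=\min_{\beta\in\mathbb R}\big\{\mathbb E(tz_1-\kappa\rho-\beta)_++\beta\,\mathbb Ef^*\big\}.$$

Then $\phi(t)=\mathbb E[f_t(tz_1-\kappa\rho)]$. Here $f_t=\mathbf 1_{\{z_1>c\rho+c_0\}}$, with $c=\kappa/t$ and $c_0$ determined by $\mathbb Ef_t=\mathbb Ef^*$. In particular $f_1=f^*$, and $c_0\ge0$ for $t\ge1$.

Let $\eta=(\eta_A,\eta_B)\in\mathbb R^d\times\mathbb R^{n-m}$ be a unit vector. For every $\beta$,

$$\mathbb E\big[f(t\langle\eta,g\rangle-\kappa\tilde\rho)\big]\le\mathbb E(t\langle\eta,g\rangle-\kappa\tilde\rho-\beta)_++\beta\,\mathbb Ef^* .$$

Condition on $R$ and on the last $n-m$ coordinates $g_B$. Then $\langle\eta_A,z\rangle$ has the law of $|\eta_A|z_1$, and $-\tilde\rho$ is a nondecreasing function of $z_1$. The expectation of a convex function of a sum with given marginals is largest when the summands are comonotone [Tch80]. Hence replacing $\langle\eta_A,z\rangle$ by $|\eta_A|z_1$ does not decrease the right side. Neither does then replacing $\tilde\rho$ by $\rho\le\tilde\rho$.

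The variable $|\eta_A|z_1+\langle\eta_B,g_B\rangle$ is standard normal and independent of $\rho$. So the left side is at most $\phi(t)$. Optimizing over $\eta$ and using $f^*\rho=f^*\tilde\rho$, we obtain

$$
2t\sqrt\alpha-B\le2+2\int_1^tG,\qquad G:=\phi'/A . \tag{2.3}
$$

Let $\varphi$ be the normal density. Then $\phi'(t)=\mathbb Ef_tz_1=\mathbb E\varphi(c\rho+c_0)$. Consider the probability density on $(0,\infty)$ proportional to

$$\rho^{m-1}\exp\big(-\tfrac12(1+c^2)\rho^2-cc_0\rho\big),$$

and let $V$ be its variance. Differentiating the constraint $\mathbb Ef_t=\mathbb Ef^*$ shows that $-\partial c_0/\partial c$ is its mean. Consequently $\partial_c\log G=-cV$.

The Brascamp–Lieb variance inequality [BL76] gives $V\le(1+c^2)^{-1}$. For $c_0\ge0$, Lemma A.1 gives $V\le\frac12(1+c^2)^{-1}$. Integrating from $G(1)=1$, we get

$$
G(t)\ge t\quad(t\le1),\qquad G(t)^2\le\frac{\sqrt{1+\kappa^2}}{\sqrt{1+\kappa^2/t^2}}\le\frac{1+S}{1+S/t^2}\quad(t\ge1).
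$$

The last step uses concavity of the square root.

If $\alpha\le1$, let $t\to\sqrt\alpha$ in (2.3). This gives $\alpha-1\le B$, and so $\alpha-1\le\zeta(\alpha-1)\le\zeta B$.

Suppose $\alpha>1$. For $t\ge1$, (2.3) gives

$$2t\sqrt\alpha-B\le2\sqrt{(1+S)(t^2+S)}-2S .$$

Letting $t\to\infty$ shows that $\alpha=1+S(1-\omega^2)$ for some $\omega\in[0,1)$. Letting $t\to\sqrt\alpha/\omega$ gives $B\ge2S(1-\omega)$. Therefore $1+\zeta B+(1-\zeta)^2S-\alpha\ge S(\zeta-\omega)^2\ge0$. ∎

**Proposition 2.4.** *Let $a_3^*$ be the value of $a_3$ at $q=q_*$. Then*

$$\sum_{k\ge2}\hat a_kw_k\le\eta_m\Delta\qquad\text{and}\qquad a_3^*w_3\le\Delta,$$

*where $\eta_1=\frac45$, $\eta_2=\frac{6941}{7140}$, and $\eta_m=\frac{m+5}{3(2m+3)}\big(1+\frac{3C_m}m\big)\le\frac{26}{27}$ for $m\ge3$.*

*Proof for $m=1$.* We use a dual form of the classical bound on the mean width of a closed curve by its length. Write $x=\exp(i\vartheta)$ with $\vartheta\in[0,2\pi)$. Choose $\tilde\vartheta$ so that $(\tilde\vartheta,-g)$ has the law of $(\vartheta,g)$. Then

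$$V(\omega):=\mathbb E[\mathbf 1_{\vartheta\le\omega}\,g]=\tfrac12\mathbb E[(\mathbf 1_{\vartheta\le\omega}-\mathbf 1_{\tilde\vartheta\le\omega})g].$$

The difference of indicators lies within $\frac12$ of $\frac12\operatorname{sgn}(\tilde\vartheta-\vartheta)$. So $V(\omega)$ lies within $\frac14\mathbb E|g_1|=(8\pi)^{-1/2}$ of a fixed vector.

By Parseval's identity, the variance of $V(\omega)$ for uniform $\omega$ is $\sum_k\bar R^2w_k/(4\pi^2k^2)$. Since $\bar R^2=\pi/2$, we get $\sum_{k\ge2}w_k/k^2\le\Delta$. Finally, $k^2\hat a_k=3k^2/(4k^2-1)\le\frac45$ for $k\ge2$, and $a_3^*=\frac19$. ∎

*Proof for $m\ge2$.* **Step 1: averaging over caps.** Apply Lemma 2.3 with axis $\theta\in\mathbb S^m$ and $f=\mathbf 1_{\{\langle x,\theta\rangle>h\}}$, and average over $\theta$. Let $\pi(h)$ be the density of $X$ under $\mathbb E^{m+2}$. Since $\mathbb E^m[\mathbf 1_{X>h}P_k^m(X)]=\pi(h)P^{m+2}_{k-1}(h)/d$, we have $A=\bar R\pi(h)/d$. The Funk–Hecke formula gives

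$$\mathbb E_\theta\,\alpha=\sum_{k\ge1}P^{m+2}_{k-1}(h)^2\,w_k .$$

Next apply (1.2) to $\mathbf 1_{X>h}$ and $\sqrt{1-X_+^2}$, the latter of which has derivative $-\kappa(X)$. This is justified by truncating $\kappa$, mollifying the indicator, and then using monotone convergence. We obtain

$$\mathbb E_\theta B=\frac2{\bar R}\,\mathbb E\Big[R\int_{\langle x,e\rangle}^1\kappa(h)W_h(t)\,dt\Big],\qquad W_h(t)=\mathbb E^{m+2}[\kappa(X_t)\mid X=h].$$

Call a probability measure $\Omega$ on $(0,1)$ *admissible* if

$$\int\kappa(h)W_h(t)\,d\Omega(h)\le\Lambda:=\int\kappa^2d\Omega<\infty\qquad\text{for all }t .$$

For such a measure, $\int\mathbb E_\theta B\,d\Omega\le\Lambda v$. By Jensen's inequality, $\int S\,d\Omega\le\sqrt{1+\Lambda}-1$. Put $c_k=\int(P^{m+2}_{k-1})^2d\Omega$. Taking $\zeta=1$ and $\zeta=0.4$ gives

$$\sum_{k\ge2}c_kw_k\le\Delta+\Lambda\min\Big(v,\ 0.4v+\frac{0.36}{1+\sqrt{1+\Lambda}}\Big).$$

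The measures used below have $\Lambda\ge\frac{145}{98}$ if $m=2$, and $\Lambda\ge1$ if $m=3$. The minimum is then at most $\psi_m(v)$, and Lemma 2.2 yields

$$\sum_{k\ge2}c_kw_k\le(1+C_m\Lambda)\Delta . \tag{2.4}$$

**Step 2: two kinds of admissible measures.** Suppose that $d\Omega=\omega(h)\pi(h)\,dh$, that $\Lambda<\infty$, and that $\omega\kappa$ is nondecreasing. Extend $\omega$ by zero to $h\le0$. Comonotonicity gives

$$\mathbb E^{m+2}[(\omega\kappa)(X)\kappa(X_t)]\le\mathbb E^{m+2}[(\omega\kappa^2)(X)]=\Lambda ,$$

so $\Omega$ is admissible.

A point mass at $h=\cos\vartheta$ with $0<\vartheta<\pi/4$ is also admissible. To see this, write $t=\cos\phi$. Then $W_h(t)$ is the mean of $(\cot\operatorname{dist}(\cdot,o'))_+$ over the geodesic sphere of radius $\vartheta$ about a point $o\in\mathbb S^{m+2}$, where $\operatorname{dist}(o,o')=\phi$.

The cotangent of the distance from a point has Laplacian $(1-m)\cot\cdot\csc^2$ and tends to $+\infty$ at that point. It is therefore superharmonic on the open hemisphere. So for $\phi<\pi/2-\vartheta$ the mean is a radial superharmonic function of $o'$, and is at most its central value $\kappa(h)$.

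For the remaining $\phi$, note that given $X=h$ we have $X_t=\cos\vartheta\cos\phi+\xi\sin\vartheta\sin\phi$ with $|\xi|\le1$. The positive part of this expression is nonincreasing in $\phi\in[\vartheta,\pi]$. Since $\vartheta<\pi/2-\vartheta$, we conclude that $W_h\le\kappa(h)$ everywhere.

**Step 3: the choice of measure.** For $m\ge3$ take $\omega\propto h^2$, and for $m=2$ take $\omega\propto h^4(11-10h^2)$. Appendix B.2 shows that $\omega\kappa$ is increasing, and that for all $k\ge2$,

$$
\Lambda=\tfrac3m,\quad\hat a_k\le\tfrac{m+5}{3(2m+3)}c_k\quad(m\ge3);\qquad\quad
\Lambda=\tfrac{145}{98},\quad\hat a_k\le\tfrac{77}{255}c_k\quad(m=2). \tag{2.5}
$$

With (2.4), this proves the first inequality.

For the second, take the point mass at $h=\sqrt{2/3}$. Then $\Lambda=2$ and $c_3=\big(\frac{2m+3}{3(m+2)}\big)^2$. The ratio $a_3^*/c_3$ decreases in $m$. For $m=2$, $m=3$ and $m\ge4$ it is at most $0.241$, $0.175$ and $0.133$, while $1+2C_m$ equals $4$, $5.5$ and $7$. Each product is less than $1$. ∎

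#### 2.2.4. Harmonics of higher degree on $\mathbb S^n$

Let $\mathbb E_t$ denote expectation when $g,g'$ are standard Gaussian vectors with correlation $t$, and $x,x'$ are drawn independently from their conditional laws given $g$ and $g'$. Put $\Theta_l=2+\frac{l(l+n-1)}{n-1}$. For every bounded function $f$ of $(x,y)$,

$$
\sum_{l\ge1}\frac{|\mathbb E\,fZ_l(y)|^2}{\Theta_l}\le\int_0^1t\,\mathbb E_t[f(x,y)f(x',y')]\,dt . \tag{2.6}
$$

Indeed, let $\bar f=\mathbb E[f\mid g]$ and let $\mathcal N$ be the Ornstein–Uhlenbeck number operator. The right side equals

$$\langle\bar f,(2+\mathcal N)^{-1}\bar f\rangle=\sup_\eta\mathbb E\big[2\bar f\eta-2\eta^2-|\nabla\eta|^2\big].$$

Restricting $\eta$ to finite sums of spherical harmonics of $g/|g|$, and using $\mathbb E|g|^{-2}=1/(n-1)$, gives (2.6).

A comparison of consecutive terms shows that $\hat b_l$ and $l(l+n-1)\hat b_l$ decrease in $l$. Hence so does $\hat b_l\Theta_l$.

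**Lemma 2.5.** *With $A_1=5$, $A_2=5.9$, and $A_m=\frac{3m}{m-1}$ for $m\ge3$,*

$$\sum_{k\ge1}\hat a_k\Big(\hat b_2Q_{k1}+\sum_{l\ge2}\hat b_lQ_{kl}\Big)\le\frac{2A_m}n\,M^*v .$$

*Proof.* By (2.6), the left side is at most $\hat b_2\Theta_2\,E$, where

$$\hat b_2\Theta_2=\frac{4n}{(2n+3)(n-1)},\qquad E=\sum_k\hat a_k\int_0^1t\,\mathbb E_t\langle U_k,U_k'\rangle\,dt .$$

The first factor is at most $2/n$ for $n\ge3$, and equals $8/7$ for $n=2$.

Let $m\ge2$. Put $P=|x-e'|+|e-x'|$ and $P_0=|x-x'|+|e-e'|$. Then

$$\sum_k\hat a_k\langle U_k,U'_k\rangle=\frac{2m+1}{I_m(1/2)}(P-P_0),\qquad I_m(\tfrac12)\ge I_2(\tfrac12)=\tfrac43 .$$

Ptolemy's inequality gives $P^2-P_0^2\le2\langle u,u'\rangle+2|u||u'|$. The triangle inequality gives $P+P_0\ge2|e-e'|$. Hence

$$P-P_0\le\frac{2|u||u'|}{|e-e'|}\le\frac{R|u|^2}{R'|e-e'|}+\frac{R'|u'|^2}{R|e-e'|}.$$

The quantity $R'|e-e'|$ is at least the distance from $z'$ to the line $\mathbb Re$. Given $(x,g)$, that distance has the law of $\sqrt{1-t^2}\,\chi_m$. Using $\mathbb E\chi_m^{-1}=\frac m{(m-1)\bar R}$ and $\int_0^1t(1-t^2)^{-1/2}dt=1$, we get

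$$E\le\frac{3m(2m+1)}{2(m-1)}\,v\le A_m\bar R^2v .$$

The last step uses (1.1), and $\bar R^2=8/\pi$ when $m=2$.

Let $m=1$. Let $F_\omega\in\{0,\pm1\}$ be the signed indicator that the shorter arc from $e$ to $x$ contains $\exp(i\omega)$. Parseval's identity and $\hat a_k\le k^{-2}$ give

$$E\le2\pi\int_0^{2\pi}\!\!\int_0^1t\,\mathbb E_t[F_\omega F'_\omega]\,dt\,d\omega .$$

Let $z_\omega$ be the coordinate of $z$ orthogonal to $\exp(i\omega)$. By symmetry and the bound on the conditional density of $z'_\omega$,

$$\mathbb E_t[F_\omega F_\omega']\le2\,\mathbb E_t\big[|F_\omega|\mathbf 1_{|z'_\omega|\le|z_\omega|}\big]\le\frac{4\,\mathbb E|F_\omega z_\omega|}{\sqrt{2\pi(1-t^2)}} .$$

Since $\int|F_\omega z_\omega|\,d\omega=R|u|^2/2$, we get $E\le2\sqrt{2\pi}\,\bar Rv=4\bar R^2v$.

In both cases the lemma follows from $\bar R^2\le M^*$. ∎

#### 2.2.5. The conclusion of the proof of optimality

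Assume $v>0$, and write $L(\tau)=\sum_j\ell_j\tau^j$.

**Case (b).** Here $0\le a_k\le\hat a_k$, and $0\le b_l\le(2-q)\hat b_l$ for $l\ge2$. Also $\ell_j\ge0$ for $j\ge1$. Choose $b=1-\ell_1/N$, so that $L_b$ has no linear term. By (P), the last sum in (2.2) is nonnegative.

Integrating $L$ against $P_1^n$ and $P_2^n$ gives

$$b=\sum_{j\ge1}\frac{(2j+1)\ell_{2j+1}}{N+2j}\,\mathbb E^nX^{2j},\qquad b_2=\sum_{j\ge1}\frac{2j\,\ell_{2j}}{N+2j}\,\mathbb E^nX^{2j}.$$

Since $(2j+1)\ell_{2j+1}=(2j-s)\ell_{2j}$, we have $0\le b\le b_2\le\frac{2-q}{2n+3}$. Lemmas 2.2 and 2.5 and Proposition 2.4 now give

$$\frac{J^*-J(\gamma)}{M^*v}\ge(1-b)(1-\eta_m)\lambda_m-\frac{2A_m(2-q)}n .$$

Suppose $n\ge1000(2-q)$, so that $b\le1/2000$. For $m=1$, $m=2$ and $m\ge3$, the first term is at least $0.08$, $0.01183$ and $0.012$. The second is at most $0.01$, $0.0118$ and $0.009$.

Suppose $m\ge25$. Then $b\le1/55$ and $\eta_m\le0.257$. The first term is at least $0.243$ and the second is at most $0.241$. This proves (b).

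**A formula for $q\ge2$.** From now on take $b=0$, and put $\alpha=s-1$. By (1.2) and $b_1=1$,

$$L'(\tau)=\frac{N(1-\tau)^\alpha}{\mathbb E^{n+2}(1-X)^\alpha}, \tag{2.7}$$

and likewise for $K'$.

Let $H=\sum h_kD^m_kP_k^m$ be either $K$ or $D_1^mP_1^m$. The sum $\sum h_k\beta_k|U_k|^2$ is twice the conditional expectation of $L_0(\langle y,y'\rangle)\big(H(\langle e,e'\rangle)-H(\langle x,e'\rangle)\big)$ given $(x,y)$. Applying (1.2) to the average over $e'$ gives

$$
\sum_kh_k\beta_k|U_k|^2=\frac{2r}d\int_{\langle x,e\rangle}^1\mathbb E\big[r'\,(L'(\tilde\tau)-N)\,H'(X_t)\mid y\big]\,dt . \tag{2.8}
$$

Here $\tilde\tau=rr'X+\langle y_B,y'_B\rangle$, and $(X,X_t)$ is an independent pair with its law under $\mathbb E^{m+2}$. Given $y$ and $r'$, the variable $\tilde\tau$ is symmetric. From $\mathbb Er^3=\bar r\frac{d+1}{N+1}$ we obtain

$$\mathbb E[r'\tilde\tau^2\mid y]=\frac{\bar r}{n+2}\Big(\frac{d+1}{d+2}r^2+1-r^2\Big)\le\frac{\bar r}{n+2}. \tag{2.9}$$

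**Case (c).** Here $2<s<q_*/2$, so $a_2<0<a_3$. The ratio $a_3/a_3^*$ is largest at $m=1$, where it equals $\frac{9(s-1)(s-2)}{(s+2)(s+3)}<1$.

If $s\ge3$, then $a_k\le0$ for $k\ge4$. If $s<3$, then $a_3\le\frac35a_3^*$, and $a_k\le\frac4{15}\hat a_k$ for $k\ge4$ because $(s-1)(s-2)(3-s)\le\frac12$. In both cases, Proposition 2.4 and Lemma 2.2 bound the first term of (2.2) from below by $cM^*v$, where $c>0$ depends only on $q$.

We have $|a_k|\le C\hat a_k$ and $|b_l|\le C\hat b_l$ with an absolute constant $C$. So the second term is $O(n^{-1})M^*v$ by Lemma 2.5.

By (2.7), $|K'|\le8d$ and $|L'(\tau)-N|\le CN(|\tau|+N^{-1/2})$. So the third term is $O(n^{-1/2})M^*v$ by (2.8) and (2.9). These bounds are uniform in $m$, which proves (c).

**Case (a).** Here $0\le\alpha\le1$, and $a_k,b_k,\ell_k\le0$ for $k\ge2$. By (P), $a_k\beta_k\ge0$ for $k\ge2$. Dropping nonnegative terms from (2.2), we get

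$$J^*-J(\gamma)\ge M^*\Delta+\mathbb E\,\beta_1|U_1|^2-\sum_{k,l\ge2}a_kb_lQ_{kl}. \tag{2.10}$$

The Taylor series shows that the even part of $(1-\tau)^\alpha$ is at least $1-(1-2^{\alpha-1})\tau^2$. It also shows that $\mathbb E^j(1-X)^\alpha$ is at most $1$ and nondecreasing in $j$. So (2.7)–(2.9) give

$$\mathbb E\,\beta_1|U_1|^2\ge-\frac{1-2^{\alpha-1}}{n+2}\,M^*v . \tag{2.11}$$

To bound the last sum in (2.10), regard $-L_0=\sum_{l\ge2}|b_l|D_l^nP_l^n$ as a kernel on $\mathbb S^{n-1}$. By (2.7) and the expansion of Section 2.1 in dimension $n-1$, its eigenvalues in degrees at least $2$ are at most

$$\Xi=\frac Nn\cdot\frac\alpha{n+1+\alpha}.$$

The same bound holds in degrees $0$ and $1$. Indeed, by the connection formula [DLMF, 18.18.16], the eigenvalue of $P_l^n$ on $\mathbb S^{n-1}$ in degree $l-2i$ is a positive multiple, independent of $i$, of

$$\frac{(\frac12)_i\,(\frac{n-1}2)_{l-i}}{i!\,(\frac n2)_{l-i}},$$

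and its other eigenvalues vanish. This expression decreases in $i\le l/2$. So the eigenvalues of $-L_0$ in degrees $0$ and $1$ are at most those in degrees $2$ and $3$.

It follows that every function $\eta=\sum_{l\ge2}|b_l|^{1/2}\langle\xi_l,Z_l\rangle$ with $\sum|\xi_l|^2=1$ has mean square at most $\Xi$ on each great subsphere of dimension $n-1$. Average over the subspheres orthogonal to $(\theta,0)$, with $\theta$ uniform in $\mathbb S^m$. Under this mixture $r^2$ has law $\mathrm{Beta}(\frac m2,\frac{n-m}2)$, so the mixture has density $r^{-1}/\mathbb Er^{-1}$. Thus $\mathbb E[\eta^2/r]\le\Xi\,n\bar r/m$.

The Cauchy–Schwarz inequality now gives

$$\sum_{l\ge2}|b_l|Q_{kl}\le\Xi\,\frac{n\bar r}m\,\mathbb E\,r|U_k|^2 .$$

Since $\sum_{k\ge1}a_k|U_k|^2=2K(1)-2K(\langle x,e\rangle)\ge0$, we have $\sum_{k\ge2}|a_k||U_k|^2\le|U_1|^2=d|u|^2$. Therefore

$$\frac{J^*-J(\gamma)}{M^*}\ge\Delta-\Big(\frac{1-2^{\alpha-1}}{n+2}+\frac dm\cdot\frac\alpha{n+1+\alpha}\Big)v\ \ge\ \Delta-\frac{d}{m(n+2)}\,v .$$

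The last step uses $1-2^{\alpha-1}\le\frac34(1-\alpha)$ and $\frac1{n+2}-\frac\alpha{n+1+\alpha}\ge\frac{3(1-\alpha)}{4(n+2)}$. The coefficient of $v$ is at most $0.3$ if $m\ge2$, and at most $0.4$ if $m=1$ and $n\ge3$. Lemma 2.2 settles these cases.

For $(m,n)=(1,2)$ the coefficient is $\frac12$. If $v\le0.2$, then $\Delta>v/2$ by Appendix B.1. If $v>0.2$, we bound the terms of $J^*-J(\gamma)$ with $k,l\ge2$ directly. Those of $J^*$ are nonnegative. For those of $J(\gamma)$, Bessel's inequality gives

$$\sum_{k,l\ge2}a_kb_lM_{kl}\le|b_2|\sum_{k\ge2}|a_k|D_k^1=|b_2|\big(2-K(1)\big)\le\tfrac1{10}\le0.055M^*,$$

since $K(1)=1+1/s$ and $M^*=3\pi^2/16$. With (2.11), this yields

$$J^*-J(\gamma)\ge M^*(0.41v-0.125v-0.055)>0 .$$

This proves (a). ∎

### 2.3. The proof of non-optimality for $q\ge q_*$

Let $m=1$, and write $e=\exp(i\vartheta)$. In this section we regard $K=2\sum a_k\cos k\vartheta$ as a $C^2$ function of the angle. Inside expectations, $K'$ and $K''$ are evaluated at $\vartheta-\vartheta'$, and $L$ at $\langle y,y'\rangle$. Reflection symmetry gives

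$$\mathbb E[K'L\mid y]=0 . \tag{2.12}$$

Let $\phi=A(y_B)\cos3\vartheta$, with $A$ bounded and odd. The angle $\vartheta+\varepsilon\phi$ has density $1+O(\varepsilon^2)$ with respect to the uniform measure. Composing with its distribution function moves it by $O(\varepsilon^2)$ and makes it uniform. This defines a coupling $\gamma_\varepsilon$. By (2.12),

$$J(\gamma_\varepsilon)=J^*+\varepsilon^2\mathcal Q(\phi)+o(\varepsilon^2),\qquad\mathcal Q(\phi)=\mathbb E\big[T\phi^2\big]-\mathbb E\big[K''L\,\phi(y)\phi(y')\big],$$

where $T=\mathbb E[K''L\mid y]$.

The function $T$ depends only on $r$. It is $O(r)$, because $L$ is Lipschitz and $K''$ has mean zero. Since $\mathbb Er^{-1}<\infty$, the form $\mathcal Q$ is continuous for the norm $(\mathbb E\,r\phi^2)^{1/2}$. By truncation, it therefore suffices to prove $\mathcal Q(\phi_3)>0$, where $\phi_j=(y_3/r)\cos j\vartheta$.

The function $\phi_1$ is the derivative of $\vartheta$ under rotations of the $(y_2,y_3)$-plane. Rotate both $y$ and $y'$ in (2.12) and differentiate, which is legitimate since $|\phi_1|\le1/r$ is integrable. This gives $\mathbb E[K''L\,(\phi_1(y)-\phi_1(y'))\mid y]=0$, and hence $\mathcal Q(\phi_1)=0$.

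Also $\mathbb ET\phi_3^2=\mathbb ET\phi_1^2$. Subtracting, and averaging over simultaneous shifts of $\vartheta$ and $\vartheta'$, we obtain

$$2\mathcal Q(\phi_3)=\sum_{j\ge0}p_j\sum_{l\ge1}b_l\,|\mathbb Ef_jZ_l|^2,\qquad f_j=\frac{y_3}r\exp(ij\vartheta),$$

where $-K''(\vartheta)(\cos3\vartheta-\cos\vartheta)=\sum_jp_j\cos j\vartheta$. The coefficients $p_j$ are absolutely summable and independent of $n$. The first two are $p_0=9a_3-1$ and $p_1=16a_4$.

For $l=1$ only $j=0$ contributes, with $|\mathbb Ef_0Z_1|^2=M^*\ge\pi/2$. For $l=2$ only $j=1$ contributes, through the harmonics $y_1y_3$ and $y_2y_3$, with $|\mathbb Ef_1Z_2|^2=\frac{N+2}{2N}$.

For $l\ge3$ we have $|b_l|\Theta_l\le C_q\hat b_3\Theta_3=O(n^{-2})$. Moreover $|f_j|=|g_3|/R$, and $\mathbb E_t\frac{|g_3g_3'|}{RR'}\le\frac\pi2(1-t^2)^{-1/2}$. Applying (2.6) to truncations of $f_j$ shows that these degrees contribute $O(n^{-2})$, uniformly in $j$. Thus

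$$2\mathcal Q(\phi_3)=(9a_3-1)M^*+8a_4b_2\,\frac{N+2}N+O(n^{-2}).$$

If $q>q_*$, then $9a_3>1$ and the first term dominates. If $q=q_*$, the first term vanishes, while $a_4<0$ and $b_2=\frac{1-s}{n+1+s}<0$. The second term is then positive and of order $1/n$. In both cases $\mathcal Q(\phi_3)>0$ for large $n$. This completes the proof of Theorem 1. ∎

## 3. Conclusions and Perspectives

Theorem 1 answers the Euclidean part of Question 2 of [AAC+23] affirmatively. It also shows that optimality is first lost, in large dimensions, through the third harmonic on the circle. Two questions remain open.

**Question 1.** Is $\gamma_{m,n}$ optimal for all $m<n$ when $1\le q<2$? We expect so. The restriction in (b) arises because the margin $1-\eta_m$ is too small to absorb the bound of Lemma 2.5 in low dimensions.

**Question 2.** For which exponents with $p\ne2q$ is $\gamma_{m,n}$ optimal for all but finitely many pairs?

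## Appendix A. Relegated Proofs

### A.1. Proof of Lemma 2.1

Let $Y$ be a harmonic of degree $k$ and norm one on $\mathbb S^m$. By equivariance, the harmonic components of $Y(e)$ on $\mathbb S^n$ are multiples of $r^kY(e)p_j(r^2)$, of degree $k+2j$. Here $p_j$ is the Jacobi polynomial for the weight $W(t)=t^{k+d/2-1}(1-t)^{c-1}$ on $[0,1]$.

Take $p_j=W^{-1}\partial_t^j[t^j(1-t)^jW]$. Integrating by parts $j$ times gives

$$\int t^{-k/2}p_jW=(\tfrac k2)_j\,\mathrm B(\tfrac{k+d}2,c+j),\qquad\int p_j^2W=j!\,(k+\tfrac N2+j-1)_j\,\mathrm B(k+\tfrac d2+j,c+j).$$

Since $r^2$ has law $\mathrm{Beta}(\frac d2,c)$, the lemma follows from

$$M_{k,k+2j}=D_k^m\,\frac{\big(\mathbb E\,r^kp_j(r^2)\big)^2}{\mathbb E\,r^{2k}p_j(r^2)^2}. \qquad ∎$$

### A.2. Proof of Lemma 2.2

Put $\xi_i=1-\sigma_i$. Then $\sum\xi_i=dv/2$ and $\Delta=v-|\xi|^2/d$. We may assume $v>0$. We prove three bounds.

First write $\xi=\xi'-\xi''$, where

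$$\xi_i'=\frac d{2\bar R}\,\mathbb E\,Ru_i^2,\qquad\xi_i''=\frac d{2\bar R}\,\mathbb E\Big[\Big(R-\frac m{\bar R}\Big)(x_i^2-e_i^2)\Big].$$

Subtracting the constant $m/\bar R$ is allowed because $x$ and $e$ have the same law.

For any random pair $(x,e)$ on $\mathbb S^m$ with $e$ uniform, we claim that

$$|\mathbb E(xx^\top-ee^\top)|^2\le C\,\mathbb E|u|^2,\qquad C=2\text{ in general},\quad C=\tfrac{16}{15}\text{ if }m=2 .$$

The bound with $C=2$ holds pointwise. For $m=2$, let $h=1/\sqrt2$ and $F_\theta=\mathbf 1_{\langle e,\theta\rangle>h}-\mathbf 1_{\langle x,\theta\rangle>h}$. Since $\langle e,\theta\rangle$ has density $\frac12$,

$$(\mathbb EF_\theta)^2\le\mathbb P(F_\theta=1)^2+\mathbb P(F_\theta=-1)^2\le\mathbb E\big[F_\theta(\langle e,\theta\rangle-h)\big].$$

Averaging over $\theta$, and keeping only degree two on the left, gives $\frac1{128}|\mathbb EY_2(x)|^2\le\frac1{16}\mathbb E|u|^2$. The claim follows from $|\mathbb E(xx^\top-ee^\top)|^2=\frac2{15}|\mathbb EY_2(x)|^2$.

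Apply the claim conditionally on $R$. By (1.1), $\mathbb E[(R-m/\bar R)^2/R]=\bar R-m/\bar R$. So the Cauchy–Schwarz inequality gives

$$|\xi''|^2\le d\nu v\qquad\text{for any }\nu\ge\frac{Cd}4\Big(1-\frac m{\bar R^2}\Big).$$

The entries of $\xi'$ are nonnegative with sum $dv/2$, and those of $\xi''$ have sum zero. Hence $|\xi'|\le\frac{dv}2$ and $|\langle\xi',\xi''\rangle|\le\frac{dv}2\sqrt{m/d}\,|\xi''|$. This gives

$$\Delta/v\ge1-\nu-\sqrt{m\nu v}-dv/4 . \tag{A.1}$$

Next suppose $\sigma_i\le1+\delta$ for all $i$. The numbers $\xi_i+\delta$ lie in $[0,1+\delta]$. The sum of their squares is therefore at most the square of their sum, and also at most $1+\delta$ times their sum. These two bounds give

$$\Delta/v\ge1-m\delta-dv/4-m\delta^2/v, \tag{A.2}$$

$$\Delta/v\ge(1+\delta)/2-\delta/v . \tag{A.3}$$

By the Cauchy–Schwarz inequality, $\sigma_i\le\sqrt{d/M^*}\le\sqrt d/\bar R$. For $m=2$ the coordinate $x_i$ is uniform on $[-1,1]$. Comonotonicity then gives $\mathbb Ex_iz_i\le1/\sqrt\pi$, so $\sigma_i\le3/\sqrt8$.

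Appendix B.1 deduces the lemma from (A.1)–(A.3). ∎

### A.3. A variance bound

**Lemma A.1.** *For $m\ge1$ and $c\ge0$, the probability density $f(\rho)\propto\rho^{m-1}\exp(-\rho^2/2-c\rho)$ on $(0,\infty)$ has variance at most $\frac12$.*

*Proof.* At $c=0$ the variance is $\operatorname{Var}\chi_m\le\frac12$. Its derivative in $c$ is minus the third central moment, so it suffices to show that this moment is nonnegative.

Let $M$ be the mean, and put $D(t)=f(M+t)-f(M-t)$. The function

$$\log\frac{f(M+t)}{f(M-t)}=(m-1)\log\frac{M+t}{M-t}-2(M+c)t$$

is convex on $[0,M)$ and vanishes at $0$. So there is $t_0$ such that $D\le0$ on $(0,t_0)$ and $D\ge0$ on $(t_0,\infty)$. Since $\int_0^\infty tD=0$, the third central moment equals $\int_0^\infty t(t^2-t_0^2)D\ge0$. ∎

## Appendix B. Calculations

### B.1. The constants in Lemma 2.2

For $m=1,2,3$ we have $\bar R^2=\pi/2,\ 8/\pi,\ 9\pi/8$. For $m\ge4$ we use (1.1). This gives the values of $\nu$ and $\delta$ below.

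We apply (A.1) on $(0,v_1]$, (A.2) on $[v_1,v_2]$, and (A.3) for $v\ge v_2$. The last two columns are lower bounds for both indicated right sides.

| $m$ | $\nu$ | $\delta$ | $v_1$ | $v_2$ | (A.1), (A.2) at $v_1$ | (A.2), (A.3) at $v_2$ |
|---|---|---|---|---|---|---|
| $1$ | $0.364$ | $0.129$ | $0.06$ | $0.87$ | $0.45$ | $0.416$ |
| $2$ | $0.172$ | $0.0607$ | $0.043$ | $0.586$ | $0.674$ | $0.4265$ |
| $3$ | $0.303$ | $0.064$ | $0.04$ | $0.4$ | $0.46$ | $0.37$ |
| $\ge4$ | $0.3$ | $\frac1{4m+2}$ | $\frac1{4d}$ | $\frac3{2d}$ | $0.36$ | $\frac13$ |

The last row uses $m\delta\le\frac14$ and $md\delta^2\le\frac1{16}$. The three right sides are respectively decreasing, concave and increasing in $v$. Hence $\Delta\ge\lambda_mv$. For $m\ge4$ this is the whole lemma.

For $m=2,3$, the function $\psi_m(v)/(C_mv)$ is constant up to a breakpoint, and convex and decreasing after it. So it suffices to compare values at $v_1$, at the breakpoint, and at $v_2$.

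- For $m=2$ the constant is $\frac23$. At the breakpoint $\frac7{30}$, (A.2) gives at least $0.672$. At $v_2$ the required value is below $0.426$.
- For $m=3$ the constant is $\frac49$. At the breakpoint $\frac14$, (A.2) gives at least $0.5$. At $v_2$ the required value is below $0.345$.

For $(m,n)=(1,2)$ we may take $\delta=0.04$, since $M^*=3\pi^2/16$. Then (A.1) gives $\Delta/v\ge0.54$ on $(0,0.02]$, and (A.2) gives $\Delta/v\ge0.78$ on $[0.02,0.2]$.

### B.2. Verification of (2.5)

Let $\langle\cdot\rangle_k$ denote the mean for the density $D^{m+2}_{k-1}(P^{m+2}_{k-1})^2\pi$ on $[-1,1]$. If $\omega$ is an even polynomial and $d\Omega\propto\omega\pi\,dh$ on $(0,1)$, then

$$c_kD^{m+2}_{k-1}=\langle\omega\rangle_k/\langle\omega\rangle_1 .$$

**The case $m\ge3$, with $\omega=h^2$.** Clearly $\omega\kappa$ is increasing. Under $\Omega$, the variable $h^2$ has law $\mathrm{Beta}(\frac32,\frac{m+2}2)$, so $\Lambda=3/m$. The three-term recurrence gives

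$$\langle h^2\rangle_k=\frac12-\frac{m^2-1}{2((2k+m-1)^2-4)},$$

which increases in $k$. Thus $c_kD^{m+2}_{k-1}\ge\frac{3(m+3)}{m+5}$ for $k\ge2$.

With $j=2k+m$,

$$\frac{\hat a_{k+1}D^{m+2}_k}{\hat a_kD^{m+2}_{k-1}}=\frac{(j-m-1)(j+m)(j+1)}{(j+m+1)(j-m)(j-1)}<1,$$

since the denominator exceeds the numerator by $2m(m+1)$. Hence $\hat a_kD^{m+2}_{k-1}\le\frac{m+3}{2m+3}$ for $k\ge2$. This proves (2.5) for $m\ge3$.

**The case $m=2$, with $\omega=h^4(11-10h^2)$.** On $(0,1)$, the derivative of $\omega\kappa$ has the sign of $55-114h^2+60h^4$, which is positive. Direct integration gives $\Lambda=\frac{29/63}{14/45}=\frac{145}{98}$ and $\langle\omega\rangle_1=\frac7{15}$.

Put $E=4k(k+1)$. Then $\hat a_kD^4_{k-1}=\frac{5E}{8(E-3)}$. The density defining $\langle\cdot\rangle_k$ is proportional to $G=(1-h^2)P_k'(h)^2$, where $P_k$ is the Legendre polynomial.

Let $\partial=(1-h^2)\frac d{dh}$ and $V=\frac E4(1-h^2)-1$. The associated Legendre equation implies $\partial^3G+4V\partial G+2G\,\partial V=0$. Integrating against $h^i/(1-h^2)$ yields

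$$(i+1)\big(E-i(i+2)\big)\langle h^{i+1}\rangle_k=i(E-4-2i^2)\langle h^{i-1}\rangle_k+i(i-1)(i-2)\langle h^{i-3}\rangle_k .$$

Taking $i=1,3,5$ gives $\langle h^2\rangle_k=\frac{E-6}{2(E-3)}$ and

$$\langle h^4\rangle_k=\frac{3(E^2-24E+120)}{8(E-3)(E-15)},\qquad\langle h^6\rangle_k=\frac{5(E^3-62E^2+1080E-5040)}{16(E-3)(E-15)(E-35)} .$$

Therefore

$$\Big(\frac{77}{255}c_k-\hat a_k\Big)D^4_{k-1}=\frac{11}{17}\langle\omega\rangle_k-\frac{5E}{8(E-3)}=\frac{3(E-24)(E^2-15E+1925)}{136(E-3)(E-15)(E-35)} .$$

This vanishes for $k=2$, where $E=24$, and is positive for $k\ge3$, where $E\ge48$.

## References

[AAC+23] S. Arya, A. Auddy, R. A. Clark, S. Lim, F. Mémoli and D. Packer. The Gromov–Wasserstein distance between spheres. arXiv:2306.10586.

[BDM18] D. Bilyk, F. Dai and R. Matzke. The Stolarsky principle and energy optimization on the sphere. *Constr. Approx.* 48, 2018.

[BL76] H. J. Brascamp and E. H. Lieb. On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. *J. Funct. Anal.* 22, 1976.

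[BT76] A. Baernstein II and B. A. Taylor. Spherical rearrangements, subharmonic functions, and ∗-functions in $n$-space. *Duke Math. J.* 43, 1976.

[DLMF] *NIST Digital Library of Mathematical Functions*, Chapter 18.

[DX13] F. Dai and Y. Xu. *Approximation Theory and Harmonic Analysis on Spheres and Balls*. Springer, 2013.

[Hei26] S. Heilman. Sharp hardness for MAX-3-CUT and Quantum MAX-CUT. arXiv:2608.00333.

[HFV26] G. Houry, J. Feydy and F.-X. Vialard. Gromov–Wasserstein at scale, beyond squared norms. arXiv:2602.06658.

[HNP+23] Y. Hwang, J. Neeman, O. Parekh, K. Thompson and J. Wright. Unique Games hardness of Quantum Max-Cut, and a conjectured vector-valued Borell's inequality. *Proc. SODA*, 2023.

[Mém11] F. Mémoli. Gromov–Wasserstein distances and the metric approach to object matching. *Found. Comput. Math.* 11, 2011.

[Ngu26] T. T. Nguyen. Global optimality of normalized linear maps between geodesic spheres. arXiv:2612.14301.

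[Sto73] K. B. Stolarsky. Sums of distances between points on a sphere. II. *Proc. Amer. Math. Soc.* 41, 1973.

[Tch80] A. H. Tchen. Inequalities for distributions with given marginals. *Ann. Probab.* 8, 1980.

[Vay20] T. Vayer. *A contribution to Optimal Transport on incomparable spaces*. PhD thesis, 2020. arXiv:2011.04447.

[Wat59] G. N. Watson. A note on Gamma functions. *Edinburgh Math. Notes* 42, 1959.
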